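\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}

\title{The maximum number of intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

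\begin{document}

\begin{abstract}
We prove that an irreducible subfactor of index $n$ has fewer than
$7.372\,n^{\frac14\log_2n}$ intermediate subfactors. The best previous bound
was $2^{n-1}$. When $n=2^j$, the exact maximum is the number of subspaces of
$\F_2^j$, and it is attained only by cocycle crossed products by $(\Z/2\Z)^j$.
We also prove a quasi-polynomial bound that depends only on $\dim(N'\cap M_1)$.
Both bounds hold for the subalgebras of any connected Q-system, and in
particular for the coideal subalgebras of a finite quantum group. The main step
compares the moments of certain positive operators with the rank statistics of
random matrices over $\F_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\subset M$ be an inclusion of $\mathrm{II}_1$ factors of finite index
$n=[M:N]$ which is irreducible, that is, $N'\cap M=\C$. Let $\cL(N\subset M)$ be
its lattice of intermediate subfactors, including $N$ and $M$. Let $M_1$ be the
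basic construction and put $D=\dim(N'\cap M_1)$; one has $D\le n$. Every interval
$[H,G]$ in a finite subgroup lattice is of the form $\cL(N\subset M)$ with
$n=[G:H]$, and so is its dual. How large can $\cL(N\subset M)$ be?

\subsection*{Known results}
Put
\[
 \gamma_r=\prod_{i=1}^r(1-2^{-i})\quad(0\le r\le\infty),\qquad
 c=\gamma_\infty^{-1}\sum_{i\in\Z}2^{-i^2}=7.371968\ldots
\]
For groups the answer is known. Palcoux and Spiga \cite[Corollary~1.2]{PS},
extending the case $H=1$ due to Fusari and Spiga \cite{FS}, proved that an
interval of index $n$ has fewer than $c\,n^{\frac14\log_2n}$ elements, and that
this is optimal.

For subfactors the known bounds are far larger. Watatani \cite{Wa} proved that
$\cL(N\subset M)$ is finite. Longo \cite{Lo03} obtained the bound $(n^2)^{n^2}$
and asked for a better one. Bakshi, Das, Liu and Ren \cite{BDLR} obtained $9^n$,
and a quasi-polynomial bound when $N'\cap M_1$ is abelian. To our knowledge the
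best general bound is that of Azzouz, Ghosh and Palcoux
\cite[Theorem~10.8]{AGP}:
\[
 |\cL(N\subset M)|\le2^{D-1}\le2^{\lfloor n\rfloor-1}.
\]
The arguments for groups count generating tuples. When $N'\cap M_1$ is
nonabelian, the candidates for generators, its minimal projections, form a
continuum, and such a count is not available.

\subsection*{New results}
We close the gap: the sharp bound for groups holds for all irreducible
subfactors. For real $n\ge1$ and $s\in\Z$ define
\[
 \G_s(n)=\gamma_\infty\sum_{r\ge\max(0,s)}
 \frac{2^{-r(r-s)}}{\gamma_r\,\gamma_{r-s}}\,n^r,\qquad \G(n)=\G_0(n).
\]
The value $\G(2^j)$ is the number of subspaces of $\F_2^j$
(Lemma~\ref{lem:G}).

\begin{main}\label{thm:A}
Every irreducible $\mathrm{II}_1$ subfactor $N\subset M$ of finite index $n$
satisfies
\[
 |\cL(N\subset M)|\le\G(n)<c\,n^{\frac14\log_2n}.
\]
Equality holds in the first inequality if and only if $M$ is a cocycle crossed
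product of $N$ by an elementary abelian $2$-group. More generally,
\begin{equation}\label{eq:moments}
 \sum_{P\in\cL(N\subset M)}[P:N]^s\le\G_s(n)\qquad\text{for every }s\in\Z.
\end{equation}
\end{main}

There is no assumption on the depth, and $n$ need not be an integer. The
constants $\frac14$ and $c$ are optimal, since they are already optimal for
groups. At index $64$, for example, the previous bound was $2^{63}$ and the true
maximum is $2825$.

\begin{corollary}\label{cor:small}
For $1\le t\le\sqrt n$, fewer than $8\,(n/t)^{\log_2t}$ intermediate subfactors
$P$ have $[P:N]\le t$. The same bound holds for those with $[M:P]\le t$.
\end{corollary}

This is sharp up to the factor $8$ when $n$ and $t$ are powers of $2$. Our second
theorem gives a quasi-polynomial bound even when $D$ is much smaller than $n$.

\begin{main}\label{thm:B}
Under the same hypotheses, with $D=\dim(N'\cap M_1)$,
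\[
 |\cL(N\subset M)|\le\prod_{k\ge0}\Bigl(1+\frac{D-1}{2^k}\Bigr)
 <12\,D^{\frac12(1+\log_2D)}.
\]
\end{main}

We prove all these bounds for the subalgebras of an arbitrary connected
Q-system. Section~\ref{sec:other} gives the consequences for type III factors,
simple $C^*$-algebras, Hopf $C^*$-algebras and group representations, and lists
what remains open.

\subsection*{Method}
Erd\H os and R\'enyi \cite{ER} studied the random subproducts
$x_k^{\epsilon_k}\cdots x_1^{\epsilon_1}$, $\epsilon_i\in\{0,1\}$, of a tuple of
group elements by a second moment computation. We build a positive operator
$\Lambda_k\in(N'\cap M_1)^{\otimes k}$ which, for a group, is the function sending
a tuple to the probability that two independent subproducts coincide. The
construction uses a contraction $V$ that replaces the multiplicative unitary of
Baaj and Skandalis \cite{BS}. As $k\to\infty$, each intermediate subfactor
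contributes at least $1-o(1)$ to the unnormalized trace of $\Lambda_k^k$. In the
other direction, a trace inequality shows that this trace is at most the
expectation of $n^{\operatorname{corank}Z}$, where $Z$ is a uniformly random
$k\times k$ matrix over $\F_2$.

\section{Q-systems and the contraction $V$}\label{sec:V}

\subsection*{Setting}
We work in a strict $C^*$-tensor category with simple unit $\mathbf1$. A
\emph{connected Q-system of dimension $n$} is an object $X$ with an associative
multiplication $m\colon X\otimes X\to X$ and a unit $u\colon\mathbf1\to X$ such
that
\[
 \Hom(\mathbf1,X)=\C u,\qquad u^*u=1,\qquad mm^*=n1_X,
\]
\[
 (1\otimes m)(m^*\otimes1)=m^*m=(m\otimes1)(1\otimes m^*),
\]
and such that $R=m^*u$ is a standard solution of the conjugate equations
\cite{Lo94,LR,BKLR}. We use the following basic properties of standard solutions
\cite{LR}.
\begin{itemize}
\item $\A=\End(X)$ is a finite-dimensional $C^*$-algebra. Its categorical trace
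is $\Tr(a)=R^*(a\otimes1)R=R^*(1\otimes a)R$, and $\Tr(1)=n$.
\item The categorical traces are faithful and positive, and $\Tr(xy)=\Tr(yx)$
also for morphisms between different objects. The partial trace of
$T\in\End(X\otimes X)$ over the first factor is
$(R^*\otimes1)(1\otimes T)(R\otimes1)$.
\item The transpose $S$, defined by $R^*(S(a)\otimes1)=R^*(1\otimes a)$, is an
involutive trace-preserving $*$-antiautomorphism of $\A$.
\end{itemize}
Put $D=\dim\A$. A \emph{subalgebra} of $X$ is a projection $p\in\A$ with
\[
 pu=u,\qquad p\,m(p\otimes p)=m(p\otimes p).
\]
Let $\cP$ be the set of subalgebras, and put $d_p=\Tr(p)$.

For an irreducible subfactor of index $n$, the bimodule $X={}_NL^2(M)_N$, with the
multiplication of $M$, is a connected Q-system of dimension $n$, and
$\A=N'\cap M_1$; see \cite{Lo94,Mu}. The Jones projections give an injection
$P\mapsto e_P$ of $\cL(N\subset M)$ into $\cP$, with $\Tr(e_P)=[P:N]$; see
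\cite{Bi}. It therefore suffices to prove our bounds for $\cP$.

The rest of this section is a version of the Fourier duality for biprojections
and pre-subgroups (compare \cite{Bi,BBS,Liu}). We give proofs in order to fix
the normalizations.

\subsection*{Convolution}
For $a,b\in\A$ put $a*b=m(a\otimes b)m^*$. This product is associative, has unit
$e=uu^*$, and satisfies $(a*b)^*=a^**b^*$. Let $\cH$ be $\A$ with the inner product
$\langle a,b\rangle=\Tr(b^*a)$. The map $a\mapsto a^\sharp=S(a^*)$ is an
antiunitary involution of $\cH$, and $e$ is a unit vector.

\begin{lemma}\label{lem:conv}
For $a,b,x\in\A$,
\[
 a*1=1*a=\Tr(a)1,\qquad
 \langle a*b,x\rangle=\langle b,a^\sharp*x\rangle,\qquad
 \Tr(a*b)=\Tr(a)\Tr(b).
\]
\end{lemma}

\begin{proof}
The axioms give $m^*=(1\otimes m)(R\otimes1)$. By associativity,
$a*1=m(v\otimes1)$ with $v=m(a\otimes1)R\in\Hom(\mathbf1,X)$. By connectedness,
$v=(u^*v)u=\Tr(a)u$. So $a*1=\Tr(a)1$, and symmetrically $1*a=\Tr(a)1$.

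The partial trace of $(a\otimes1)m^*xm$ over the first factor is
\[
 (R^*\otimes1)(1\otimes m^*)(S(a)\otimes x)(1\otimes m)(R\otimes1)=S(a)*x.
\]
Hence $\Tr(x(a*b))=\Tr((a\otimes b)m^*xm)=\Tr(b\,(S(a)*x))$. Replacing $x$ by
$x^*$ gives the second identity, and taking $x=1$ gives the third.
\end{proof}

Let $L_a$ be the operator $b\mapsto a*b$ on $\cH$. Since $L_a^*=L_{a^\sharp}$, the
set $\B=\{L_a:a\in\A\}$ is a unital $C^*$-algebra. The state
$\tau_\B(y)=\langle ye,e\rangle$ satisfies
$\tau_\B(L_b^*L_a)=\langle a,b\rangle$, so it is faithful. It is tracial because
$\sharp$ is isometric. Put $\tau_\A=\Tr/n$. We write $\tau$ for any tensor product
of these tracial states.

Choose an orthonormal basis $a_1,\dots,a_D$ of $\cH$, put $y_i=L_{a_i}$, and define
\[
 V=\sum_{i=1}^D a_i^*\otimes y_i\in\A\otimes\B .
\]
This does not depend on the basis, and we have
\begin{equation}\label{eq:orth}
 \tau_\A(a_i^*a_j)=\delta_{ij}/n,\qquad \tau_\B(y_i^*y_j)=\delta_{ij},\qquad
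 (\Tr\otimes\id)\bigl((a\otimes1)V\bigr)=L_a .
\end{equation}
We let $\A$ act on $\cH$ by left multiplication, so that $V$ acts on
$\cH\otimes\cH$.

\begin{lemma}\label{lem:V}
We have $(S\otimes\id)(V)=V^*$, and $V$ is a contraction both in $\A\otimes\B$ and
in $\A\otimes\B^{\op}$.
\end{lemma}

\begin{proof}
Give $\Hom(X\otimes X,X)$ the inner product $\langle x,y\rangle=\Tr(xy^*)$. Map
$\cH\otimes\cH$ into it by
\[
 J_1(a\otimes b)=m(a\otimes b),\qquad J_2(a\otimes b)=b\,m(a\otimes1).
\]
Then
\begin{align*}
 \langle J_1(a\otimes b),J_1(x\otimes y)\rangle&=\Tr\bigl((ax^*)*(by^*)\bigr),\\
 \langle J_2(a\otimes b),J_2(x\otimes y)\rangle&=\Tr\bigl(b\,((ax^*)*1)\,y^*\bigr).
\end{align*}
By Lemma~\ref{lem:conv} both equal $\langle a,x\rangle\langle b,y\rangle$, so $J_1$
and $J_2$ are isometries. Moreover
\[
 \langle J_1(a\otimes b),J_2(x\otimes y)\rangle=\langle(ax^*)*b,y\rangle
 =\sum_i\langle a_i^*a,x\rangle\langle a_i*b,y\rangle .
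\]
Thus $V=J_2^*J_1$ is a contraction.

Computing $V$ in the basis $(a_i^\sharp)$ gives
$V^*=\sum_i a_i^\sharp\otimes y_i=(S\otimes\id)(V)$. Since $S\otimes\id$ is a
$*$-isomorphism $\A^{\op}\otimes\B\to\A\otimes\B$, the element $V$ is a contraction
in $\A^{\op}\otimes\B$. It is therefore a contraction in the opposite algebra
$\A\otimes\B^{\op}$.
\end{proof}

For a nonzero projection $g$, let $\omega_g$ be the state $\tau(g\,\cdot)/\tau(g)$.

\begin{lemma}\label{lem:pq}
Let $p\in\cP$ and $d=d_p$. Then $q=L_p/d$ is a projection with $\tau_\B(q)=1/d$,
and
\begin{gather}
 (\omega_p\otimes\id)(V)=q,\qquad(\id\otimes\omega_q)(V)=p,\label{eq:slice}\\
 V(p\otimes q)=(p\otimes q)V=(1\otimes q)V(p\otimes1)=(p\otimes1)V(1\otimes q)
 =p\otimes q.\label{eq:fix}
\end{gather}
\end{lemma}

\begin{proof}
We have $p*p=p(p*p)p\le p(p*1)p=dp$. Both ends have trace $d^2$, so $p*p=dp$ and
$q$ is idempotent. By \eqref{eq:orth}, $q=(\omega_p\otimes\id)(V)$. Hence
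$\|q\|\le1$ and $q$ is a projection. Also $\tau_\B(q)=\langle p,e\rangle/d=1/d$.
Thus $\omega_q(y_i)=\tau_\B(L_p^*y_i)=\langle a_i,p\rangle$, which gives the second
formula in \eqref{eq:slice}.

If a contraction $V$ and a projection $g$ satisfy $\tau(Vg)=\tau(g)$ for a
faithful trace $\tau$, then expanding $\|Vg-g\|_2^2$ and $\|gV-g\|_2^2$ shows that
$Vg=gV=g$. By \eqref{eq:slice} and Lemma~\ref{lem:V}, this applies to
$g=p\otimes q$ in both $\A\otimes\B$ and $\A\otimes\B^{\op}$. The four resulting
identities are \eqref{eq:fix}.
\end{proof}

The case $p=1$ shows that
\begin{equation}\label{eq:f}
 f=(\tau_\A\otimes\id)(V)\ \text{ is a projection with }\ \tau_\B(f)=1/n .
\end{equation}

\section{A trace inequality}

\begin{lemma}\label{lem:word}
Let $\tau$ be a faithful trace on a finite-dimensional $C^*$-algebra, and let
$\Lambda,\Psi$ be self-adjoint elements with $-\Lambda\le\Psi\le\Lambda$. If $w$ is
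a word of length $l$ in $\Lambda$ and $\Psi$ in which $\Psi$ occurs at least twice,
then
\[
 |\tau(w)|\le\tau(\Lambda^{l-2}\Psi^2).
\]
\end{lemma}

\begin{proof}
We use H\"older's inequality and complex interpolation for the norms
$\|x\|_t=\tau(|x|^t)^{1/t}$; see \cite{PX}. Note that $\Lambda\ge0$. By continuity
we may replace $\Lambda$ by $\Lambda+\varepsilon$ and so assume that it is
invertible. Then $\phi=\Lambda^{-1/2}\Psi\Lambda^{-1/2}$ is a self-adjoint
contraction. Put $K=\tau(\Lambda^{l-2}\Psi^2)$.

We first show that
\begin{equation}\label{eq:two}
 \|\Lambda^\alpha\phi\Lambda^\beta\|_2^2\le K\qquad
 \text{if }\alpha,\beta\ge\tfrac12\text{ and }\alpha+\beta=\tfrac l2 .
\end{equation}
Let $\Lambda=\sum\lambda P_\lambda$ be the spectral decomposition. The weights
$w_{\lambda\mu}=\tau(P_\lambda\Psi P_\mu\Psi)$ are nonnegative and symmetric. With
$x=2\alpha-1\ge0$ and $y=2\beta-1\ge0$, the two sides of \eqref{eq:two} are
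$\sum\lambda^x\mu^yw_{\lambda\mu}$ and $\sum\lambda^{x+y}w_{\lambda\mu}$. So
\eqref{eq:two} follows from
$\lambda^x\mu^y+\lambda^y\mu^x\le\lambda^{x+y}+\mu^{x+y}$.

Suppose that $\Psi$ occurs $j\ge2$ times in $w$. By cyclicity of the trace,
\[
 \tau(w)=\tau(\Lambda^{b_1}\phi\cdots\Lambda^{b_j}\phi)=\tau(T_1\cdots T_j),
 \qquad T_i=\Lambda^{b_i/2}\phi\Lambda^{b_{i+1}/2},
\]
where $b_i\ge1$, $b_1+\dots+b_j=l$ and $b_{j+1}=b_1$. Put
$\theta_i=(b_i+b_{i+1})/l$. Then $\sum\theta_i=2$, and $\theta_i\le1$ because
$j\ge2$.

Fix $i$. The numbers $\alpha=b_i/(2\theta_i)$ and $\beta=b_{i+1}/(2\theta_i)$
satisfy the conditions in \eqref{eq:two}. The function
$T(z)=\Lambda^{z\alpha}\phi\Lambda^{z\beta}$ is analytic and bounded on the strip
$0\le\operatorname{Re}z\le1$. It satisfies $\|T(z)\|_\infty\le1$ on the left edge
and $\|T(z)\|_2\le K^{1/2}$ on the right edge. Interpolation gives
\[
 \|T_i\|_{2/\theta_i}=\|T(\theta_i)\|_{2/\theta_i}\le K^{\theta_i/2}.
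\]
Since $\sum\theta_i/2=1$, H\"older's inequality yields $|\tau(w)|\le K$.
\end{proof}

\section{Comparison with random binary matrices}

Let $E=\id\otimes\tau_\B\colon\A^{\otimes k}\otimes\B\to\A^{\otimes k}$. Let $V_i$
denote $V$ placed in the $i$th copy of $\A$ and in $\B$. We embed $\A^{\otimes k}$
in $\A^{\otimes(k+1)}$ by $x\mapsto x\otimes1$. Define
$\nu_k\in\A^{\otimes k}\otimes\B$ by
\[
 \nu_0=1,\qquad \nu_{k+1}=\tfrac14(1+V_{k+1})\,\nu_k\,(1+V_{k+1})^* .
\]
Since $V$ is a contraction, $0\le\nu_k\le1$. For integers $k,l\ge0$ put
\[
 \Lambda_k=E(\nu_k),\qquad z_{k,l}=\tau(\Lambda_k^l).
\]
Thus $z_{0,l}=z_{k,0}=1$. The next proposition is the main step of the paper.

\begin{proposition}\label{prop:rec}
For $k\ge0$ and $l\ge1$,
\begin{equation}\label{eq:rec}
 z_{k+1,l}\le2^{-l}z_{k,l}+\frac{1-2^{-l}}{n}\,z_{k,l-1}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\nu=\nu_k$ and $\Lambda=\Lambda_k$. In this proof, elements of
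$\A\otimes\B$, including $V$, are placed in the $(k+1)$st copy of $\A$ and in $\B$.
Put
\[
 F=E(V\nu),\qquad\Psi=\tfrac12(F+F^*).
\]

\emph{Step 1: operator inequalities.}
Let $\circ$ be the product of $\A\otimes\B^{\op}$. For every $U\in\A\otimes\B$ we
have
\[
 E(U\nu U^*)=E\bigl((U\circ U^*)\nu\bigr),
\]
because $\tau_\B$ is a trace and $\nu$ does not involve the $(k+1)$st copy of $\A$.
By Lemma~\ref{lem:V} we can write $1-V\circ V^*=U\circ U^*$. Hence
\begin{equation}\label{eq:diag}
 E(V\nu V^*)=\Lambda-E(U\nu U^*)\le\Lambda .
\end{equation}
It follows that $0\le E\bigl((1\pm V)\nu(1\pm V)^*\bigr)\le2(\Lambda\pm\Psi)$.
Therefore
\begin{equation}\label{eq:order}
 -\Lambda\le\Psi\le\Lambda,\qquad 0\le\Lambda_{k+1}\le\tfrac12(\Lambda+\Psi).
\end{equation}

\emph{Step 2: the first two moments of $\Psi$.}
Let $E'=\id\otimes\tau_\A\colon\A^{\otimes(k+1)}\to\A^{\otimes k}$. By \eqref{eq:f},
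$E'(F)=E(f\nu)=E(f\nu f)$, which lies between $0$ and $1/n$. So
\begin{equation}\label{eq:first}
 E'(\Psi)\le1/n .
\end{equation}
Next, expand $\nu=\sum_i x_i\otimes y_i^*$ with $x_i\in\A^{\otimes k}$. By
\eqref{eq:orth} we have $F=\sum_i x_i\otimes a_i^*$, and
\[
 E'(FF^*)=\frac1n\sum_i x_ix_i^*=\frac1nE(\nu\nu^*),\qquad
 E'(F^*F)=\frac1n\sum_i x_i^*x_i=\frac1nE(\nu^*\nu).
\]
Since $\Psi^2\le\frac12(FF^*+F^*F)$ and $0\le\nu\le1$, we obtain
\begin{equation}\label{eq:second}
 E'(\Psi^2)\le E(\nu^2)/n\le\Lambda/n .
\end{equation}

\emph{Step 3: expansion.}
By \eqref{eq:order} and the monotonicity of eigenvalues,
$z_{k+1,l}\le2^{-l}\tau((\Lambda+\Psi)^l)$. Expand $(\Lambda+\Psi)^l$ into $2^l$
words. The word $\Lambda^l$ has trace $z_{k,l}$. By \eqref{eq:first}, a word with
exactly one $\Psi$ has trace
\[
 \tau\bigl(\Lambda^{l-1}E'(\Psi)\bigr)\le z_{k,l-1}/n .
\]
By Lemma~\ref{lem:word} and \eqref{eq:second}, the trace of any other word has
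absolute value at most
\[
 \tau\bigl(\Lambda^{l-2}E'(\Psi^2)\bigr)\le z_{k,l-1}/n .
\]
Summing over the words gives \eqref{eq:rec}.
\end{proof}

Let $Z$ be a uniformly random $k\times l$ matrix over $\F_2$, and put
\[
 \zeta_{k,l}=\mathbb E\bigl[n^{-\rank Z}\bigr].
\]
Then $\zeta_{0,l}=\zeta_{k,0}=1$. The first row of a random $(k+1)\times l$ matrix
is zero with probability $2^{-l}$. If it is nonzero, the other rows are
independent and uniform in the quotient of $\F_2^l$ by that row. Hence
\begin{equation}\label{eq:zeta}
 \zeta_{k+1,l}=2^{-l}\zeta_{k,l}+\frac{1-2^{-l}}n\,\zeta_{k,l-1}.
\end{equation}
By Proposition~\ref{prop:rec} and induction on $k$,
\begin{equation}\label{eq:compare}
 z_{k,l}\le\zeta_{k,l}\qquad(k,l\ge0).
\end{equation}
The next lemma collects classical facts about these rank statistics.

\begin{lemma}\label{lem:G}
For $s\in\Z$ and real $n\ge1$,
\[
 \lim_{k\to\infty}n^k\zeta_{k,k-s}=\G_s(n)<c\,2^{(\log_2n+s)^2/4}.
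\]
If $n=2^j$, then $\G_s(n)=\sum_U|U|^s$, where $U$ runs over the subspaces of
$\F_2^j$.
\end{lemma}

\begin{proof}
There are $\prod_{i=0}^{\rho-1}(2^k-2^i)(2^l-2^i)/(2^\rho-2^i)$ binary $k\times l$
matrices of rank $\rho$. For $l=k-s$ and $\max(0,s)\le r\le k$, this gives
\[
 \Pr(\rank Z=k-r)=2^{-r(r-s)}
 \frac{\gamma_k\,\gamma_{k-s}}{\gamma_r\,\gamma_{r-s}\,\gamma_{k-r}} .
\]
The limit follows by dominated convergence. Poisson summation gives
\begin{equation}\label{eq:theta}
 \sum_{r\in\Z}b^{-(r-x)^2}\le\sum_{r\in\Z}b^{-r^2}\qquad(b>1,\ x\in\mathbb R);
\end{equation}
see \cite[Lemma~3.2]{PS}. Completing the square, we get
\[
 \G_s(n)<\gamma_\infty^{-1}\sum_{r\in\Z}2^{r(\log_2n+s-r)}
 \le c\,2^{(\log_2n+s)^2/4}.
\]
If $n=2^j$, then $n^k\zeta_{k,l}$ is the expected number of binary $j\times k$
matrices $Y$ with $YZ=0$. A matrix $Y$ with column space $U$ contributes
$|U|^{-l}$. As $k\to\infty$, there are $(1-o(1))|U|^k$ such matrices. This proves
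the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

\begin{proposition}\label{prop:lower}
For every finite set $\cP_0\subset\cP$ and every $s\in\Z$,
\[
 \sum_{p\in\cP_0}d_p^{\,s}\le\liminf_{k\to\infty}n^kz_{k,k-s}.
\]
\end{proposition}

\begin{proof}
Let $p\in\cP$, let $q$ be as in Lemma~\ref{lem:pq}, and put $p_k=p^{\otimes k}$. We
claim that $\nu_k\ge p_k\otimes q$. This is clear for $k=0$. If it holds for $k$,
then $\nu_k\ge p_{k+1}\otimes q$ in $\A^{\otimes(k+1)}\otimes\B$, and
\eqref{eq:fix} gives
\[
 \nu_{k+1}\ge\tfrac14(1+V_{k+1})(p_{k+1}\otimes q)(1+V_{k+1})^*=p_{k+1}\otimes q .
\]
This proves the claim. Applying $E$, we get
\begin{equation}\label{eq:dominate}
 \Lambda_k\ge p_k/d_p .
\end{equation}

The states $\omega_p$, for $p\in\cP_0$, are distinct. Choose a self-adjoint
$h\in\A$ on which they take distinct values, and choose disjoint open intervals
$I_p\ni\omega_p(h)$. Let $h_i$ be $h$ placed in the $i$th copy of $\A$, and let
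$Q_p$ be the spectral projection of $(h_1+\dots+h_k)/k$ for $I_p$. The $Q_p$ are
mutually orthogonal. In the state $\omega_p^{\otimes k}$, the commuting elements
$h_i$ are independent, identically distributed and bounded. By Hoeffding's
inequality there is $\delta>0$, independent of $k$, such that
\[
 \omega_p^{\otimes k}(Q_p)\ge1-2\exp(-\delta k)\qquad(p\in\cP_0).
\]

Let $l=k-s\ge1$. We use in turn the fact that pinching contracts
$\|\cdot\|_l$, inequality \eqref{eq:dominate}, the trace property, and Jensen's
inequality:
\begin{align*}
 z_{k,l}&\ge\sum_{p\in\cP_0}\tau\bigl((Q_p\Lambda_kQ_p)^l\bigr)
 \ge\sum_{p\in\cP_0}d_p^{-l}\,\tau\bigl((Q_pp_kQ_p)^l\bigr)\\
 &=\sum_{p\in\cP_0}d_p^{-l}\,\tau\bigl((p_kQ_pp_k)^l\bigr)
 \ge\sum_{p\in\cP_0}d_p^{-l}\,\tau(p_k)\,\omega_p^{\otimes k}(Q_p)^l .
\end{align*}
Here $\tau(p_k)=(d_p/n)^k$, and $\omega_p^{\otimes k}(Q_p)^l\to1$ as $k\to\infty$.
Multiplying by $n^k$ gives the result.
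\end{proof}

Proposition~\ref{prop:lower}, \eqref{eq:compare} and Lemma~\ref{lem:G} show that
$\cP$ is finite and that
\[
 \sum_{p\in\cP}d_p^{\,s}\le\G_s(n)\qquad(s\in\Z).
\]
With the estimate in Lemma~\ref{lem:G}, this proves all the inequalities in
Theorem~\ref{thm:A}.

\subsection*{The case of equality}
If $M$ is a cocycle crossed product of $N$ by $(\Z/2\Z)^j$, the subgroups give
$\G(2^j)$ distinct intermediate subfactors, so equality holds.

Conversely, suppose that $|\cP|=\G(n)$. Put
$\Delta_k=n^k(\zeta_{k,k}-z_{k,k})\ge0$. By Proposition~\ref{prop:lower} and
Lemma~\ref{lem:G}, $\Delta_k\to0$. On the other hand, \eqref{eq:rec},
\eqref{eq:zeta} and \eqref{eq:compare} give
$\Delta_{k+1}\ge(1-2^{-k-1})\Delta_k$. Since $\gamma_\infty>0$, every $\Delta_k$
is zero. Hence \eqref{eq:rec} is an equality for $(k,l)=(0,1)$ and for
$(k,l)=(1,2)$.

For $(k,l)=(0,1)$, the two sides of \eqref{eq:diag} must have the same trace, so
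$\tau(VV^*)=1$. Thus the contraction $V$ is unitary. Since $\tau(VV^*)=D/n$ by
\eqref{eq:orth}, we also get $D=n$.

For $(k,l)=(1,2)$, the three terms in \eqref{eq:second} must have the same trace,
so $\tau(\nu_1^2)=\tau(\nu_1)$. Thus $\nu_1=(2+V+V^*)/4$ is a projection, and the
spectrum of $V$ lies in $\{1,-1\}$. So $V=V^*$, and Lemma~\ref{lem:V} gives
$S=\id$. In particular $\A$ is commutative.

It follows that $X$ is a sum of $D=n$ pairwise nonisomorphic simple objects
$X_g$, with projections $e_g\in\A$. Their dimensions are at least $1$ and add up
to $n$, so each $X_g$ is invertible. Each is self-dual, because $S(e_g)=e_g$.
Since $\Tr(e_g*e_{g'})=1$, the map $m$ is nonzero on the simple object
$X_g\otimes X_{g'}$, which is therefore isomorphic to a summand of $X$. So the
classes of the $X_g$ form a group of order $n$ in which every element is its own
inverse, that is, an elementary abelian $2$-group.

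For a subfactor, each invertible summand of ${}_NL^2(M)_N$ is the closure of
$Nv_g$ for a unitary $v_g\in M$ normalizing $N$ \cite[Proposition~1.7]{PP}. Hence
$M=\bigoplus_gNv_g$ is a cocycle crossed product by this group. This completes
the proof of Theorem~\ref{thm:A}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Put $x=\log_2n$ and $a=\log_2t\le x/2$. Choose an integer
$j=x-2a+\varepsilon\ge0$ with $|\varepsilon|\le\frac12$. Apply
\eqref{eq:moments} and Lemma~\ref{lem:G} with $s=-j$ and $s=j$. They show that
both $\sum_P[P:N]^{-j}$ and $\sum_P[M:P]^{-j}$ are less than $c\,2^{(x-j)^2/4}$.
So each of the two counts is less than
\[
 c\,2^{aj+(x-j)^2/4}=c\,2^{a(x-a)+\varepsilon^2/4}
 \le2^{1/16}c\,(n/t)^{\log_2t},
\]
and $2^{1/16}c<8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

For $p\in\cP$ let $\xi_p=p/\sqrt{d_p}$, a unit vector in the $D$-dimensional space
$\cH$. Let $\Pi_k$ be the orthogonal projection of $\cH^{\otimes k}$ onto the span of
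the vectors $\xi_p^{\otimes k}$, $p\in\cP$. We write $[\xi]$ for the projection onto
a unit vector $\xi$, and $\tr$ for the usual trace of an operator on a Hilbert
space.

\begin{lemma}\label{lem:new}
For $p\in\cP$ and $k\ge0$,
\[
 \tr\bigl(\Pi_{k+1}([\xi_p]^{\otimes k}\otimes1)\bigr)\le1+2^{-k}(D-1).
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi_p$ and $d=d_p$, and let $q$ be as in Lemma~\ref{lem:pq}. Both $p$ and
$q$ act on $\cH$. Since $\xi=p/\sqrt d=\sqrt d\,qe$, the vector $\xi$ is fixed by $p$
and by $q$. Its vector state $\omega_\xi$ restricts to $\omega_p$ on $\A$ and to
$\omega_q$ on $\B$.

For $b\in\A$, apply $\Tr(b\,\cdot)\otimes\id$ to the identity
$(1\otimes q)V(p\otimes1)=p\otimes q$. This gives $qL_{pb}=\Tr(pb)\,q$. Evaluating
at $e$, we find $q(pb)=\langle b,\xi\rangle\xi$. So $qp=[\xi]$ as operators on $\cH$.
This is self-adjoint, so $p$ and $q$ commute. Hence $\xi$ extends to an orthonormal
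basis of $\cH$ in which every other vector $\eta$ satisfies $q\eta=0$ or $p\eta=0$.
It suffices to show that
\begin{equation}\label{eq:eta}
 \|\Pi_{k+1}(\xi^{\otimes k}\otimes\eta)\|^2\le2^{-k}
\end{equation}
for each such $\eta$.

If $q\eta=0$, put $g=q$ and $U=V$. Otherwise put $g=p$ and $U=\Sigma V\Sigma$,
where $\Sigma$ is the flip of $\cH\otimes\cH$. In both cases $g\eta=0$ and $U$ is a
contraction. By \eqref{eq:slice} and \eqref{eq:fix}:
\begin{enumerate}
\item[(i)] $U^*(\xi_{p'}\otimes\xi_{p'})=\xi_{p'}\otimes\xi_{p'}$ for every
$p'\in\cP$;
\item[(ii)] $(\omega_\xi\otimes\id)(U)=g$;
\item[(iii)] $(1\otimes g)U(\xi\otimes v)=\xi\otimes gv$ for every $v\in\cH$.
\end{enumerate}
Let $U_i$ be $U$ acting on the factors $i$ and $k+1$ of $\cH^{\otimes(k+1)}$. Put
\[
 v_0=\xi^{\otimes k}\otimes\eta,\qquad
 v_i=\tfrac12(1+U_i)v_{i-1}\quad(1\le i\le k).
\]
The vector $v_{i-1}$ still has $\xi$ as its $i$th tensor factor. By (iii) and
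induction, it is killed by $g$ acting on the last factor. So (ii) gives
$\langle U_iv_{i-1},v_{i-1}\rangle=0$, and therefore
$\|v_i\|^2\le\frac12\|v_{i-1}\|^2$. By (i), $\Pi_{k+1}U_i=\Pi_{k+1}$. Thus
$\Pi_{k+1}v_0=\Pi_{k+1}v_k$, which proves \eqref{eq:eta}.
\end{proof}

Consider the density operators and their entropies
\[
 \rho_k=\frac1{|\cP|}\sum_{p\in\cP}[\xi_p]^{\otimes k},\qquad
 \Ent(\rho_k)=-\tr(\rho_k\log\rho_k).
\]
Clearly $\Ent(\rho_0)=0$. The nonzero eigenvalues of $\rho_k$ are those of the
matrix $\bigl(\langle\xi_p,\xi_{p'}\rangle^k/|\cP|\bigr)_{p,p'}$. No two of the
$\xi_p$ are proportional, so the off-diagonal entries tend to zero and
$\Ent(\rho_k)\to\log|\cP|$.

Write $\rho_{k+1}=\sum_i\lambda_i[w_i]$ with $\lambda_i>0$, where $(w_i)$ is an
orthonormal basis of the range of $\Pi_{k+1}$. Put $\sigma=\rho_k\otimes1$; its
support contains every $w_i$. The partial trace of $\rho_{k+1}$ over the last
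factor is $\rho_k$. Using the concavity of the logarithm twice, we get
\begin{align*}
 \Ent(\rho_{k+1})-\Ent(\rho_k)
 &=\sum_i\lambda_i\bigl(\langle(\log\sigma)w_i,w_i\rangle-\log\lambda_i\bigr)\\
 &\le\sum_i\lambda_i\log\frac{\langle\sigma w_i,w_i\rangle}{\lambda_i}
 \le\log\tr(\Pi_{k+1}\sigma).
\end{align*}
By Lemma~\ref{lem:new}, this is at most $\log(1+2^{-k}(D-1))$. Summing over $k$
gives
\[
 |\cP|\le\prod_{k\ge0}\bigl(1+2^{-k}(D-1)\bigr).
\]
Finally, Euler's product identity and \eqref{eq:theta} with $b=\sqrt2$ give
\[
 \prod_{k\ge0}(1+2^{-k}D)=\sum_{r\ge0}\frac{2^{-r(r-1)/2}}{\gamma_r}D^r
 \le\Bigl(\frac{2^{1/8}}{\gamma_\infty}\sum_{r\in\Z}2^{-r^2/2}\Bigr)
 D^{\frac12(1+\log_2D)}.
\]
The constant in parentheses is less than $1.091\cdot3.463\cdot3.011<12$.\qed

\section{Other settings and open questions}\label{sec:other}

We have proved that every connected Q-system of dimension $n$ has at most $\G(n)$
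subalgebras. Other choices of Q-system give the following.

\begin{corollary}
Each of the following sets has at most $\G(n)<c\,n^{\frac14\log_2n}$ elements.
\begin{enumerate}
\item The intermediate algebras of an irreducible inclusion of $\sigma$-finite
type $\mathrm{III}$ factors, or of simple unital $C^*$-algebras, with finite
minimal index $n$.
\item The left coideal subalgebras of a Hopf $C^*$-algebra of dimension $n$.
\item The $G$-invariant unital subalgebras of $M_t(\C)$, where $n=t^2$ and a group
$G$ acts through an irreducible projective unitary representation on $\C^t$.
\item The subgroups between $H$ and $G$, where $G$ is finite and $[G:H]=n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For factors, use Longo's Q-system; intermediate subfactors correspond to its
sub-Q-systems \cite{Lo94,BKLR}. For $C^*$-algebras $B\subset A$, use the Q-system
${}_BA_B$; see \cite{GP}. Every intermediate algebra has a compatible conditional
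expectation \cite{Iz}, and its Jones projection is a subalgebra in our sense.

(2) With the inner product of the Haar state, the algebra is a connected
Q-system in its category of unitary left comodules. Its subalgebras are the left
coideal subalgebras.

(3), (4) Use $M_t(\C)$, respectively the algebra of functions on $G/H$, with its
normalized trace, in the category of finite-dimensional unitary representations
of $G$. In (4), a subgroup $K$ gives the subalgebra of functions on $G/K$.
\end{proof}

The earlier bounds in (1) and (2) were exponential in $n$ \cite{BGJ,AGP}. Part (3)
shows that an irreducible unitary representation of degree $t$ has fewer than
$c\,t^{\log_2t}$ systems of imprimitivity. Part (4) recovers the universal bound
of \cite{PS}, though not its refinement for odd $n$.

We do not settle the following three questions.
\begin{enumerate}
\item Is $|\cL(N\subset M)|\le\G(D)$? Theorem~\ref{thm:B} and the groups
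$(\Z/2\Z)^j$ show that the best coefficient of $\log_2D$ in the exponent lies
between $\frac14$ and $\frac12$.
\item Does the bound $\G(n)$ hold for the coideal subalgebras of every semisimple
Hopf algebra over $\C$? The bound $2^{n-1}$ of \cite{AGP} holds in that
generality, whereas our proof needs positivity.
\item Is the number of \emph{minimal} intermediate subfactors polynomial in $n$,
as conjectured in \cite{BDLR}? Theorem~\ref{thm:A} lowers the known bound from
exponential to quasi-polynomial, and Corollary~\ref{cor:small} gives a
polynomial bound for those of bounded index over $N$.
\end{enumerate}

\end{document}
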